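\documentclass[12pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mlt}{\mathrm{mlt_u}}
\newcommand{\T}{^\mathsf{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
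\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\MG}{\mathcal{M}_G}
\newcommand{\exSymbol}{$\diamondsuit$}

\title[Sample complexity for Gaussian group models]{Tempered representations and sample complexity \\ for Gaussian group models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many samples are needed to learn a Gaussian group model, for an arbitrary self-adjoint algebraic group.
With three times as many samples as the maximum likelihood threshold, the maximum likelihood estimate attains the minimax rate in Bhattacharyya distance, up to a constant that does not depend on the group.
One sample above the threshold already gives a polynomial error bound, and lets a scaling algorithm find the estimate to high precision in polynomially many steps.
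At the threshold itself, the error can be exponentially large.
These results are governed by the temperedness exponent of Benoist and Kobayashi.
It gives the maximum likelihood threshold up to a factor of two and, for split and complex groups, it is the exact point beyond which the minimax risk is finite.
\end{abstract}

\maketitle

\section{Introduction}

A maximum likelihood estimate (MLE) is useful if it exists, if it is close to the truth, and if it can be computed.
For a fixed regular model, all three properties hold once the sample is large.
In high dimensions the sample is often small, and there is no general reason for the three properties to set in at comparable sample sizes.

Am\'endola, Kohn, Reichenbach and Seigal~\cite{AKRS} introduced the \emph{Gaussian group model} of a group $G\subseteq \GL_m$, whose concentration matrices are the products $g\T g$ with $g\in G$.
They showed that an MLE is found by minimizing a norm over an orbit, and that its existence is a question of stability in invariant theory.
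Their dictionary led to exact existence thresholds for matrix and tensor normal models~\cite{DM,DMW}, see also~\cite{DKH}.
For the same two families, Franks, Oliveira, Ramachandran and Walter~\cite{FORW} proved nearly optimal error bounds, and He and Cheng~\cite{HC} recently reduced the required sample size to the optimal order for a fixed number of tensor factors.
These works rely on quivers, castling transforms and quantum expanders, which are specific to the groups at hand.
To our knowledge, no comparable error bound was available for a general group.

In this paper we treat all Zariski closed self-adjoint groups at once, without using any classification.
We show that the three properties are tied together: the qualitative fact that an MLE exists uniquely forces it to be accurate and computable from slightly more data.

\subsection*{Main contributions}
Let $d$ be the dimension of the model, and let $\mlt$ be the least sample size for which the MLE $\hat\Psi$ almost surely exists uniquely.
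We measure errors by the Bhattacharyya distance $B$.
We prove that, for $n$ samples from any concentration matrix $\Psi$ in the model,
\begin{equation}\label{eq:intro}
\EE\, B(\hat\Psi,\Psi)\le C\,\frac dn \quad\text{if } n\ge 3\,\mlt,
\qquad\quad
\EE\, B(\hat\Psi,\Psi)\le C\,\frac{d\log(2m)}{n-\mlt}\quad\text{if } n>\mlt,
\end{equation}
see Theorems~\ref{thm:threshold} and~\ref{thm:window}.
The constant $C$ is absolute, and no estimator improves on the first bound by more than a constant factor.
Neither the extra sample nor the self-adjointness can be dropped, by Examples~\ref{ex:atthreshold} and~\ref{ex:nonreductive}.

The link between existence and accuracy is the number
\[
\tau:=\max_{X}\ \frac{\|\ad X\|_1}{2\,\|X\|_1},
\]
where $X$ ranges over the non-zero symmetric matrices in the Lie algebra of $G$, and $\|\cdot\|_1$ is the sum of the absolute values of the eigenvalues.
Benoist and Kobayashi~\cite{BK1} proved that $n\ge\tau$ holds exactly when the representation on $L^2(\RR^{m\times n})$ is tempered.
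A quadratic version of the same ratio is the classical index of~\cite{AVE}.
We give $\tau$ a statistical meaning:
\[
\left\{\begin{matrix} n<\tau\\ n>\tau\\ n>2\tau\end{matrix}\right\}
\qquad\longrightarrow\qquad
\left\{\begin{matrix}
\text{the minimax risk is infinite}\\
\text{a James--Stein estimate has the optimal rate } d/n\\
\text{the MLE has the optimal rate } d/n
\end{matrix}\right\}
\]
The first line holds for quasi-split groups, which include all split real and all complex groups; see Theorem~\ref{thm:lower}.
The other two lines hold for every group, with constants that depend only on the relative gap in the inequality; see Theorem~\ref{thm:main}.
Moreover, we show that $\tau\le\mlt\le\lfloor2\tau\rfloor+1$.

We do not know if the logarithm in~\eqref{eq:intro} is needed, and we do not settle the case $n=\tau$.
For matrix and tensor normal models, the bounds in~\cite{FORW,HC} are in Fisher--Rao and operator distances, which are stronger than $B$, so our results do not contain theirs.

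\subsection*{Algorithmic implications}
The known high-precision algorithms for norm minimization under a general group have a running time that is polynomial in the inverse of the weight margin~\cite{BFGOWW}.
This quantity is exponentially large already for tensors of order three.
Franks and Reichenbach~\cite{FR} also constructed tensors whose approximate minimizers are exponentially far from the identity, and an obstruction for interior-point methods is given in~\cite{CNW}.

We show that such inputs are exponentially rare as soon as $n>\mlt$.
For every group, a trust-region method then finds the MLE in a number of steps that is polynomial in the dimensions and in the number of digits requested; see Theorem~\ref{thm:algorithm}.
This applies to samples from the model, and also to arbitrary data after an exponentially small random perturbation.
We make no claim about worst-case inputs.

\subsection*{Organization}
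Section~\ref{sec:prelim} collects background from statistics and harmonic analysis.
In Section~\ref{sec:volume} we bound the volume growth of a model in terms of $\tau$.
We deduce rates and thresholds in Section~\ref{sec:rates}, and study sample sizes just above the threshold in Section~\ref{sec:window}.
The algorithm is analyzed in Section~\ref{sec:algorithm}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G\subseteq\GL_m(\RR)$ is Zariski closed, stable under transposition (\emph{self-adjoint}), and contains the non-zero scalar matrices.
This is the setting of~\cite[Theorem~3.10]{AKRS}.
Complex models are included by viewing $\CC^m$ as $\RR^{2m}$.
We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_\op$ for the operator norm, and $a_+=\max(a,0)$.
The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. In particular, they never depend on $G$.

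\subsection{Maximum likelihood estimation}
The model $\MG=\{g\T g\mid g\in G\}$ is a set of concentration matrices of centered Gaussians on $\RR^m$.
We arrange $n\geq 1$ samples as the columns of $Y\in\RR^{m\times n}$.
The log-likelihood of $g\T g$, normalized to vanish at the identity, is
\[
\ell_Y(g)=n\log|\det g|-\tfrac12\|gY\|^2+\tfrac12\|Y\|^2 .
\]
The threshold $\mlt$ is the least $n$ such that, for almost every $Y$, there is exactly one maximizer in $\MG$.

The \emph{Bhattacharyya distance} between Gaussians with densities $f_\Psi$ and $f_{\Psi'}$ is
\[
B(\Psi,\Psi')=-\log\int\sqrt{f_\Psi f_{\Psi'}}=\tfrac12\log\det\tfrac{\Psi+\Psi'}2-\tfrac14\log\det(\Psi\Psi').
\]
It is half the R\'enyi divergence of order $1/2$. To second order, it is one eighth of the squared Fisher--Rao distance.
It is unchanged if both arguments are transformed by $\Psi\mapsto h\T\Psi h$.
Moreover, $\ell_{h^{-1}Y}(gh)-\ell_Y(g)$ does not depend on $g$.
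Hence the error of the MLE has the same law for all $\Psi\in\MG$, and to study it we may assume that $Y$ is standard Gaussian.

Given $g\in G$, we always write $g\T g=e^{2X}$, where $X$ is symmetric with eigenvalues $x_1,\dots,x_m$.
We regard $B(g\T g,I)$ as a function of either $g$ or $X$, and denote it by $B$. Then
\begin{equation}\label{eq:B}
B=\tfrac12\sum_{i=1}^m\log\cosh x_i,\qquad B\le\tfrac14\|X\|^2,\qquad 2B\le\|X\|_1\le 2B+m .
\end{equation}
For standard Gaussian $Y$ and $0<\theta<1$, a Gaussian integral gives
\begin{equation}\label{eq:psi}
\EE\, e^{\theta\ell_Y(g)}=e^{-n\sum_i\psi_\theta(x_i)},\quad\text{where}\quad
\psi_\theta(x):=\tfrac12\log(1-\theta+\theta e^{2x})-\theta x .
\end{equation}
The function $\psi_\theta(x)$ is non-negative and concave in $\theta$, and $\sum_i\psi_{1/2}(x_i)=B$.

\subsection{Self-adjoint groups}\label{sec:groups}
We refer to~\cite{Helgason,Knapp,Wallach} for the following facts.
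Let $K$ be the group of orthogonal matrices in $G$, with identity component $K^\circ$.
The Lie algebra splits as $\fg=\fk\oplus\fp$ into skew-symmetric and symmetric matrices, and $G=K\exp(\fp)$.
Thus $d=\dim\fp$, and $Kg\mapsto g\T g$ identifies $K\backslash G$ with $\MG$.
This is a symmetric space of non-positive curvature, on which $G$ acts from the right by isometries.
Its geodesics are $t\mapsto Ke^{tZ}g$ for $Z\in\fp$, and have speed $\|Z\|$.

Let $\fs$ be the sum of the non-compact simple ideals of $\fg$.
These ideals are self-adjoint and mutually orthogonal, and the orthogonal complement of $\fp\cap\fs$ in $\fp$ is central.
We fix a maximal commutative subspace $\fa\subseteq\fp$ and a closed Weyl chamber $\fa_+$.
Every element of $\fp$ is $K^\circ$-conjugate to one in $\fa_+$.
The positive restricted roots $\alpha$ have multiplicities $m_\alpha$, and their root spaces span a subalgebra $\fn$ of dimension $\sum m_\alpha\le d$.
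The coroot $H_\alpha\in\fa$ is part of an $\mathfrak{sl}_2$-triple, so its eigenvalues on $\RR^m$ are integers.
With $A=\exp\fa$ and $N=\exp\fn$, we have $G=KAN$.
We call $G$ \emph{quasi-split} if $\fn\otimes\CC$ is a maximal unipotent subalgebra of $\fs\otimes\CC$.

For $X\in\fp$ we set $\rho(X):=\frac14\|\ad X\|_1$. On $\fa_+$ this agrees with $\rho_0:=\frac12\sum_{\alpha>0}m_\alpha\alpha$.
In the coordinates $X\mapsto Ke^X$, the Riemannian volume is
\begin{equation}\label{eq:J}
d\vol=J(X)\,dX,\quad\text{with}\quad 1\le J(X)\le e^{2\rho(X)},
\end{equation}
because $J=\prod_{\alpha>0}(\sinh\alpha/\alpha)^{m_\alpha}$ on $\fa$.

Let $\nu$ be a unit vector spanning the top exterior power of $\fn$, inside the exterior algebra of $\fg$.
We define a function on $K\backslash G$ by
\[
\beta(g):=\log\|\Ad(g)\nu\| .
\]
Since $AN$ preserves the line through $\nu$, we have $\beta(gh)=\beta(g)+\beta(h)$ for $h\in AN$.

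\begin{lemma}\label{lem:convex}
Along every geodesic $Ke^{tZ}g$, the functions $B$, $-\ell_Y$ and $\beta$ are convex and analytic, and $\beta''\le\|\ad Z\|^2$.
If $\ell_Y$ or $\ell_Y-\beta$ tends to $-\infty$ at infinity, then it has a unique maximizer in $\MG$.
\end{lemma}

\begin{proof}
Both $\|e^{tZ}gY\|^2$ and $\det(I+e^{2tZ}gg\T)$ are non-negative combinations of exponentials in $t$, so they are convex and log-convex. This gives the claim for $-\ell_Y$ and $B$.
If $\Pi$ is the orthogonal projection onto $\Ad(e^{tZ}g)\fn$, then $\beta''=2\|(1-\Pi)(\ad Z)\Pi\|^2$. This is at most $\|\ad Z\|^2$, as $\ad Z$ is symmetric.
Finally, a concave analytic function with two maximizers is constant on the whole geodesic through them.
\end{proof}

\subsection{Tempered representations}
A unitary representation is \emph{tempered} if it is weakly contained in the regular representation.
The property passes to subrepresentations and direct integrals.
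The Harish-Chandra function of $G$ is
\[
\Xi(g):=\int_{K^\circ}e^{-\beta(go)/2}\,do .
\]
We use the following three results. They are \cite[Theorem~2]{CHH}, \cite[Theorem~3.2]{BK1} and part of \cite[Theorem~1.6]{BK4}.

\begin{theorem}\label{thm:tempered}
Let $L$ be a connected semisimple matrix group with Lie algebra $\fl$.
\begin{itemize}
\item[(a)] If $\pi$ is tempered and $v$ is a unit vector fixed by a maximal compact subgroup, then $|\langle\pi(g)v,v\rangle|$ is at most the corresponding Harish-Chandra function of $L$ at $g$.
\item[(b)] If $L\subseteq\GL(V)$ is self-adjoint, then $L^2(V)$ is tempered if and only if $\|\ad X\|_1\le2\|X\|_1$ for all symmetric $X\in\fl$.
\item[(c)] If $L$ is complex and $H$ is a connected closed complex subgroup, whose Lie algebra meets some maximal unipotent subalgebra of $\fl$ only in zero, then $L^2(L/H)$ is tempered.
\end{itemize}
\end{theorem}

The decay of $\Xi$ is classical. We need a version that is uniform in the group.

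\begin{lemma}\label{lem:Xi}
For $0<\varepsilon\le1$ and $X\in\fp$, we have $\Xi(e^X)\le\varepsilon^{-2d}e^{-(1-\varepsilon)\rho(X)}$.
\end{lemma}

\begin{proof}
We may take $X\in\fa_+$, and we use the formulas of~\cite[Chapter~IV, \S4 and \S6]{Helgason}.
The spherical functions $\varphi_a(g)=\int_{K^\circ}e^{(a-1)\beta(go)/2}do$ satisfy $\varphi_a=\varphi_{-a}$. Hence $\Xi=\varphi_0\le\varphi_\varepsilon$, by Cauchy--Schwarz.
As an integral over the opposite group $N\T$,
\[
\varphi_\varepsilon(e^X)=e^{(\varepsilon-1)\rho(X)}\int_{N\T}e^{(\varepsilon-1)\beta(e^Xve^{-X})/2}\,e^{-(\varepsilon+1)\beta(v)/2}\,dv .
\]
Since $\beta\ge0$ on $N\T$, the integral is at most $\mathbf c(\varepsilon)$, where $\mathbf c(a):=\int e^{-(a+1)\beta(v)/2}dv$ and $\mathbf c(1)=1$.
By the Gindikin--Karpelevich formula and the duplication formula for $\Gamma$, the function $\mathbf c(a)$ is a constant multiple of
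\[
\prod_{\alpha}\frac{\Gamma(y_\alpha+\frac12)}{\Gamma(y_\alpha+\frac12+\frac{m_\alpha}4)}\cdot\frac{\Gamma(y_\alpha)}{\Gamma(y_\alpha+\frac{m_\alpha}4+\frac{m_{2\alpha}}2)},
\qquad y_\alpha=\frac{a\langle\rho_0,\alpha\rangle}{2\langle\alpha,\alpha\rangle},
\]
where $\alpha$ runs over the indivisible positive roots.
For a positive integer $M$, the increasing function $\Gamma'/\Gamma$ grows by at most $M/y$ on $[y,y+M]$.
Taking $M=m_\alpha+m_{2\alpha}$ gives $-(\log\mathbf c)'(a)\le2d/a$. Therefore $\mathbf c(\varepsilon)\le\varepsilon^{-2d}$.
\end{proof}

\section{Volume growth of Gaussian group models}\label{sec:volume}

By~\eqref{eq:psi}, a fixed point of the model is more likely than the truth with probability at most $e^{-nB}$.
By~\eqref{eq:J}, the number of competing points grows like $e^{2\rho}$.
In this section we compare the two rates. The definition of $\tau$ does so at infinity, as it says that
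\begin{equation}\label{eq:tau}
2\rho(X)\le\tau\|X\|_1\quad\text{for all }X\in\fp .
\end{equation}
Our aim is a comparison at all scales that loses only a factor $e^{O(d)}$. We begin with some values of $\tau$.

\begin{example}\label{ex:GL}
If $G$ is commutative, then $\tau=0$.
For $G=\GL_m$ we have $2\rho(X)=\sum_{i<j}|x_i-x_j|\le(m-1)\|X\|_1$, with equality in rank one. Hence $\tau=m-1$, while $\mlt=m$.
\hfill\exSymbol
\end{example}

\begin{example}\label{ex:matrix}
Consider the matrix normal model, given by $\GL_{m_1}\otimes\GL_{m_2}$ with $m_1\ge m_2\ge2$.
The eigenvalues of $X$ have the form $a_i-b_j$.
Given a real number $t$, let $p$ and $q$ count the $a_i$ and the $b_j$ above $t$, and set $p'=m_1-p$ and $q'=m_2-q$.
Then $2\rho(X)=\int(pp'+qq')dt$ and $\|X\|_1=\int(pq'+p'q)dt$. So $\tau$ is the maximum of
\[
\frac{pp'+qq'}{pq'+p'q}=1+\frac{(p-q)(p'-q')}{pq'+p'q}.
\]
If the last numerator is positive, its factors are positive integers with sum $m_1-m_2$, and the denominator is at least $m_2$ times the smaller one.
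Together with the choices $(p,q)=(1,1)$ and $(1,0)$, this gives $\tau=\max\{1,(m_1-1)/m_2\}$.
\hfill\exSymbol
\end{example}

\begin{example}\label{ex:tensor}
In the tensor normal model, with $m=m_1\cdots m_r$, averaging the eigenvalues of $X$ over all but one index does not increase $\|X\|_1$.
Applying Example~\ref{ex:GL} to each factor gives $\tau\le\sum_i m_i(m_i-1)/m$. The same bound holds for the complex model.
\hfill\exSymbol
\end{example}

\subsection{The Casimir operator}
Let $E_1,\dots,E_d$ be an orthonormal basis of $\fp$. We set
\[
\Omega:=\sum_{a=1}^dE_a^2\qquad\text{and}\qquad\omega:=\|\Omega\|_\op .
\]
The matrix $\Omega$ does not depend on the basis, and $\tr\Omega=d$.

\begin{lemma}\label{lem:Killing}
On each simple ideal of $\fs$, the Killing form is a multiple of the trace form $\tr(UV)$, with a factor in $(0,4\tau]$.
In particular, $\|\ad Z\|^2\le4\tau\|Z\|^2$ for $Z\in\fp$.
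\end{lemma}

\begin{proof}
The two forms differ by an endomorphism that commutes with the adjoint action.
Both become inner products after transposing the second argument, so this endomorphism is diagonalizable with positive eigenvalues.
Its eigenspaces are ideals, hence it is a scalar $\kappa>0$.
Let $H$ be the coroot of a longest restricted root of the ideal.
The eigenvalues of $\ad H$ lie in $[-2,2]$, and those of $H$ are integers. Therefore
\[
\kappa\|H\|^2=\|\ad H\|^2\le2\|\ad H\|_1\le4\tau\|H\|_1\le4\tau\|H\|^2.\qedhere
\]
\end{proof}

We call this factor the \emph{Killing ratio} of the ideal.

\begin{lemma}\label{lem:Casimir}
Let $\fl$ be a sum of simple ideals of $\fs$ with Killing ratios at most $\kappa$.
Let $R\in\fa$ be the sum of the positive restricted roots of $\fl$, with multiplicities, where $\fa$ is identified with its dual by the trace form. Then
\[
\|R\|_\op\le\kappa/2+\sqrt{\kappa/2}\qquad\text{and}\qquad\|R\|^2\le\kappa d/2 .
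\]
Moreover, $\omega\le2+2\tau+\sqrt{2\tau}$. In particular, $\omega\le6n$ whenever $n\ge\max(1,\tau)$.
\end{lemma}

\begin{proof}
Choose $\mathfrak t\subseteq\fk\cap\fl$ such that $\mathfrak h=(\fa\cap\fl)\oplus i\mathfrak t$ spans a Cartan subalgebra of $\fl\otimes\CC$.
We order the roots compatibly with $\fa_+$, and view roots and weights as Hermitian matrices in $\mathfrak h$.
For $H\in\mathfrak h$ we have $\sum_{\alpha>0}\langle\alpha,H\rangle^2\le\frac\kappa2\|H\|^2$.
Hence a sum $S$ of $s$ distinct positive roots satisfies $\|S\|^2=\sum\langle\alpha,S\rangle\le\sqrt{s\kappa/2}\,\|S\|$, that is,
\begin{equation}\label{eq:rootsum}
\|S\|^2\le s\kappa/2 .
\end{equation}

Let $S_+$ be the sum of all positive roots, and let $\lambda$ be the highest weight of an irreducible constituent of $\CC^m$.
Let $S$ be the sum of those positive roots with $\langle\lambda,\alpha\rangle>0$, and suppose there are $s\geq 1$ of them.
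For each such root, $\lambda-\alpha$ is a weight. Thus the matrix $S$ has the $s$ numbers $\langle\lambda-\alpha,S\rangle$ among its eigenvalues.
Their sum is $s\langle\lambda,S_+\rangle-\|S\|^2$, and is at most $\sqrt s\,\|S\|$. With~\eqref{eq:rootsum} we obtain
\[
\langle\lambda,S_+\rangle\le\kappa/2+\sqrt{\kappa/2},
\]
which also holds if $s=0$.
As $S_+$ is dominant and conjugate to $-S_+$, the same number bounds $\|S_+\|_\op$.
The matrix $R$ is the entrywise real part of $S_+$, which gives the first claim.
It is also the real part of the sum of the at most $d$ positive roots that do not vanish on $\fa$, so~\eqref{eq:rootsum} gives the second claim.

Now take $\fl=\fs$ and $\kappa=4\tau$.
For orthonormal bases $E_a$ of $\fp\cap\fs$ and $U_b$ of $\fk\cap\fs$, the Casimir operator is $\sum E_a^2-\sum U_b^2\succeq\sum E_a^2$.
Its eigenvalues are $\|\lambda\|^2+\langle\lambda,S_+\rangle$, and $\|\lambda\|\le1$ because $\langle\lambda,H\rangle$ is an eigenvalue of $H$.
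The central part of $\fp$ is simultaneously diagonalizable, so it contributes at most $I$ to $\Omega$, by Bessel's inequality.
\end{proof}

\subsection{Comparing roots with the loss}
Combining~\eqref{eq:B} and~\eqref{eq:tau} gives $\rho\le\tau B+\tau m/2$.
The error $\tau m$ can be much larger than $d$, and the next result removes it.

\begin{proposition}\label{prop:rho}
For real numbers $n\ge\max(1,\tau)$ and $0<\varepsilon\le1$, and all $X\in\fp$,
\[
\rho(X)\le(\tau+\varepsilon n)B(X)+65\,d/\varepsilon^2 .
\]
Moreover, if $\tau>0$, then equality in~\eqref{eq:tau} holds for some non-zero $X\in\fa\cap\fs$.
\end{proposition}

\begin{proof}
We may assume that $X\in\fa_+$ and that $\fa$ consists of diagonal matrices.
Set $\kappa:=\varepsilon^2n/2$.
We call a simple ideal of $\fs$ \emph{light} if its Killing ratio is at most $\kappa$, and \emph{heavy} otherwise.
Accordingly, $\rho=\rho_{\rm l}+\rho_{\rm h}$.

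For the light ideals, Lemma~\ref{lem:Casimir} gives $2\rho_{\rm l}(X)=\tr(RX)$ with $\|R\|_\op\le\varepsilon n$ and $\|R\|^2\le\varepsilon^2nd/4$.
The Legendre transform of $\log\cosh$ is at most $y^2$ on $[-1,1]$, i.e. $xy\le\log\cosh x+y^2$ for $|y|\le1$.
Applying this to the entries of $R/(\varepsilon n)$, we get
\[
2\rho_{\rm l}(X)\le2\varepsilon nB+\|R\|^2/(\varepsilon n)\le2\varepsilon nB+d .
\]

Let $\fa_{\rm h}$ be the part of $\fa$ in the heavy ideals, and let $w$ be the longest element of their Weyl group.
Since $-w$ permutes their positive roots, $X':=(X-wX)/2$ lies in $\fa_{\rm h}\cap\fa_+$ and $\rho(X')=\rho_{\rm h}(X)$.
Let $\mathcal I$ be the set of diagonal positions on which $\fa_{\rm h}$ does not vanish.
A representative of $w$ in $K$ preserves the common kernel of $\fa_{\rm h}$. Hence the entries of $wX$ in $\mathcal I$ are a permutation of those of $X$, and
\begin{equation}\label{eq:heavy}
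\|X'\|_1\le\sum_{i\in\mathcal I}|x_i|\le2B+|\mathcal I| .
\end{equation}
By~\eqref{eq:tau}, this gives $\rho_{\rm h}(X)\le\tau B+\tau|\mathcal I|/2$.

It remains to bound $|\mathcal I|$.
Let $\gamma$ run over the simple roots of the heavy ideals.
In each position of $\mathcal I$, some coroot $H_\gamma$ has a non-zero integer entry. Thus
\[
|\mathcal I|\le\sum_\gamma\|H_\gamma\|^2\le\frac1\kappa\sum_\gamma\|\ad H_\gamma\|^2=\frac2\kappa\sum_{\alpha>0}m_\alpha\sum_\gamma\alpha(H_\gamma)^2 .
\]
Root lengths in an irreducible root system differ by a factor of at most two, so $\alpha(H_\gamma)^2\le16\cos^2\angle(\alpha,\gamma)$.
The Gram matrix of the normalized simple roots is positive definite and equals $I-M$, where $M$ has non-negative entries.
By Perron--Frobenius, $\|M\|_\op<1$, and so $\sum_\gamma\cos^2\angle(\alpha,\gamma)\le2$.
We conclude that $|\mathcal I|\le64d/\kappa$, and hence $\tau|\mathcal I|/2\le64d/\varepsilon^2$.

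For the last assertion, form $X'$ with the longest element of the full Weyl group.
Then $X'\in\fa\cap\fs$ has the same value of $\rho$ as $X$, and $\|X'\|_1\le\|X\|_1$ as in~\eqref{eq:heavy}.
\end{proof}

\subsection{Integrating over the model}
We first integrate over the flat space $\fp$.
We use Ball's functional Santal\'o inequality, see~\cite{AKM}: an even convex function $f$ on $\RR^d$ with $0<\int e^{-f}<\infty$, and its Legendre transform $f^*$, satisfy $\int e^{-f}\int e^{-f^*}\le(2\pi)^d$.

\begin{lemma}\label{lem:flat}
For every real $k>0$, we have
\[
\int_\fp e^{-kB(X)}dX\le\left(\frac{4\pi(k+4\omega)}{k^2}\right)^{d/2}.
\]
\end{lemma}

\begin{proof}
Let $f=kB$, as a function on $\fp$.
In an eigenbasis of $X$, its Hessian at $X$ is $U\mapsto\frac k2\sum_{i,j}t_{ij}U_{ij}^2$, with the divided differences
\[
t_{ij}=\frac{\tanh x_i-\tanh x_j}{x_i-x_j}\ge\frac1{\cosh x_i\cosh x_j}.
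\]
Choose the basis $E_a$ of $\fp$ to diagonalize the Hessian.
Jensen's inequality, with the weights $(E_a)_{ij}^2$, gives
\[
\log\det\left(\tfrac2k\nabla^2f\right)\ge\sum_{a,i,j}(E_a)_{ij}^2\log t_{ij}\ge-2\sum_i\Omega_{ii}\log\cosh x_i\ge-4\omega B .
\]
Since $x\tanh x\le2\log\cosh x$, we have $f^*(\nabla f(X))=\langle X,\nabla f(X)\rangle-f(X)\le f(X)$.
The map $\nabla f$ is injective, so a change of variables and~\eqref{eq:B} yield
\[
\int_\fp e^{-f^*}\ge\left(\frac k2\right)^d\int_\fp e^{-(k+4\omega)B}dX\ge\left(\frac k2\right)^d\left(\frac{4\pi}{k+4\omega}\right)^{d/2}.
\]
The claim follows from the Santal\'o inequality.
\end{proof}

The weight $e^{-\beta/2}$ halves the exponential growth rate of the volume. We treat the unweighted and the weighted integral together.

\begin{proposition}\label{prop:integral}
Let $j\in\{0,1\}$, and let $n\ge1$ and $0<\varepsilon\le1$ be real numbers with $(2-j)\tau\le(1-\varepsilon)n$. Then
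\[
\int_{\MG}e^{-(1-\varepsilon/4)nB-j\beta/2}\,d\vol\le e^{Cd/\varepsilon^2}n^{-d/2}.
\]
\end{proposition}

\begin{proof}
The volume and $B$ are invariant under the right action of $K^\circ$, so we may replace $e^{-j\beta/2}$ by $\Xi^j$.
By~\eqref{eq:J} and Lemma~\ref{lem:Xi}, we have $J\le e^{2\rho}$ and $\Xi J\le(4/\varepsilon)^{2d}e^{(1+\varepsilon/4)\rho}$.
In both cases, Proposition~\ref{prop:rho} with $\varepsilon/4$ gives
\[
\Xi^jJ\le e^{(1-\varepsilon/2)nB+Cd/\varepsilon^2}.
\]
What remains is the integral of $e^{-\varepsilon nB/4}$ over $\fp$.
It is at most $(C/(\varepsilon^2n))^{d/2}$, by Lemma~\ref{lem:flat} and the bound $\omega\le6n$.
\end{proof}

\section{Rates and thresholds}\label{sec:rates}

\subsection{From integrals to suprema}
Proposition~\ref{prop:integral} controls an average of the likelihood, whereas the MLE is a supremum.
We pass from one to the other by perturbing the parameter at random.
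Integrating a fractional power of the likelihood ratio is a standard device, see e.g.~\cite{Zhang}, and so is Gaussian smoothing of the parameter, see e.g.~\cite{AC}.
Here the cost of the smoothing can be offset by a fixed quadratic form.

Assume $n\ge\tau$, so that $\omega\le6n$.
Let $Z$ be a centered Gaussian element of $\fp$, independent of the data, with variance $\sigma^2:=1/(100n)$ in every unit direction.
We set $Q_1:=\EE\,e^Z$ and $Q_2:=\EE\,e^{2Z}$. Both matrices commute with $K$.

\begin{lemma}\label{lem:Q}
We have $Q_1\succeq I$ and $0\preceq Q_2-I\preceq4\sigma^2\Omega$.
In particular, $Q_2-I$ has operator norm at most $1/4$ and trace at most $d/(25n)$.
\end{lemma}

\begin{proof}
The odd moments of $Z$ vanish, which gives the lower bounds.
Write $Z=\sigma\sum z_aE_a$ with standard Gaussian $z_a$.
On $\RR^m$-valued polynomials $P(z)$ with the Gaussian $L^2$-norm, multiplication by $Z$ equals $\sigma(D+D^*)$, where $D=\sum_aE_a\partial_a$.
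If $P$ has degree at most $r$, then
\[
\|DP\|_{L^2}^2\le\omega\sum_a\|\partial_aP\|_{L^2}^2\le\omega r\|P\|_{L^2}^2,
\]
by expanding in Hermite polynomials.
Hence multiplication by $Z$ has norm at most $2\sigma\sqrt{\omega r}$ on polynomials of degree less than $r$.
Starting from $\EE\|Zu\|^2=\sigma^2u\T\Omega u$, we obtain
$\EE\,Z^{2r}\preceq r!\,(4\sigma^2\omega)^{r-1}\sigma^2\Omega$.
Since $(2r)!\ge2^r(r!)^2$, it follows that
\[
Q_2-I=\sum_{r\ge1}\frac{4^r}{(2r)!}\EE\,Z^{2r}\preceq2e^{8\sigma^2\omega}\sigma^2\Omega\preceq4\sigma^2\Omega.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sup}
Let $Y\in\RR^{m\times n}$ be standard Gaussian, with $n\ge\tau$, and let $0<\theta<1$.
Let $F$ be a continuous function on $K\backslash G$ with at most linear growth.
Then there is a random variable $W$ such that
\[
\theta\ell_Y(g)+\EE_ZF(e^Zg)\le\log W\quad\text{for all }g\in G,
\]
and
\[
\EE\,W\le(Cn)^{d/2}\int_{\MG}e^{F-n\sum_i\psi_\theta(x_i)}\,d\vol .
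\]
\end{proposition}

\begin{proof}
Set $\Lambda:=Q_1^{-1}(Q_2-I)Q_1^{-1}$.
By Lemma~\ref{lem:Q}, we have $0\preceq\Lambda\preceq I/4$ and $\tr\Lambda\le d/n$.
As $\Lambda$ commutes with $K$, the formula
\[
\Phi(g):=\ell_Y(g)+\tfrac12\|\Lambda^{1/2}gY\|^2
\]
defines a function on $K\backslash G$.
We have $\EE\tr Z=0$ and $\EE\,e^Z\Lambda e^Z\succeq Q_1\Lambda Q_1=Q_2-I$. Therefore
\[
\EE_Z\Phi(e^Zg)-\ell_Y(g)=\tfrac12\tr\left((gY)\T\left(\EE\,e^Z\Lambda e^Z-Q_2+I\right)gY\right)\ge0 .
\]
Since $J\ge1$, the point $Ke^Zg$ has density at most $(2\pi\sigma^2)^{-d/2}\le(16n)^{d/2}$ with respect to the volume.
By Jensen's inequality, the first claim holds with
\[
W:=(16n)^{d/2}\int_{\MG}e^{\theta\Phi+F}\,d\vol .
\]

To bound $\EE\,W$, fix $g$ and reweight the law of $Y$ by $e^{\theta\ell_Y(g)}$. The normalizing constant is~\eqref{eq:psi}.
Under the new law, the columns of $gY$ are independent centered Gaussians with covariance $g((1-\theta)I+\theta g\T g)^{-1}g\T\preceq I/\theta$.
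Hence the new expectation of $\exp(\frac\theta2\|\Lambda^{1/2}gY\|^2)$ is at most $\det(I-\Lambda)^{-n/2}\le e^{n\tr\Lambda}\le e^d$.
Integrating over $g$ gives the second claim.
\end{proof}

\subsection{Relating temperedness to estimation}
The weighted integral in Proposition~\ref{prop:integral} belongs to the following estimator.

\begin{definition}
A \emph{James--Stein estimate} given $Y$ is a maximizer of $\ell_Y-\beta$ on $\MG$.
\end{definition}

For $G=\GL_m$, write $YY\T=TT\T$ with $T$ upper triangular.
The estimated covariance matrix is then $T\diag(n-m-1+2i)^{-1}T\T$, which is the estimator of James and Stein~\cite{JS}.
Estimators for tensor normal models that are equivariant under triangular groups were studied in~\cite{GH}.
In invariant theory, adding $\beta$ amounts to shifting the moment map by a dominant weight, as in~\cite{BFGOWW}.
The James--Stein estimate is equivariant under $AN$, which acts transitively on $\MG$.
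So its error, like that of the MLE, has the same law for all $\Psi\in\MG$.

\begin{theorem}\label{thm:main}
Let $Y$ consist of $n$ independent samples from $\Psi\in\MG$, and let $0<\varepsilon\le1$. Suppose that either
\begin{itemize}
\item[(a)] $2\tau\le(1-\varepsilon)n$, and $\hat\Psi$ denotes the MLE; or
\item[(b)] $\tau\le(1-\varepsilon)n$, and $\hat\Psi$ denotes the James--Stein estimate.
\end{itemize}
Then $\hat\Psi$ almost surely exists uniquely. For every $t>0$, with probability at least $1-e^{-t}$,
\[
B(\hat\Psi,\Psi)\le\frac Cn\left(\frac d{\varepsilon^3}+\frac t\varepsilon\right).
\]
\end{theorem}

\begin{proof}
We assume $\Psi=I$. Let $j=0$ in case (a), and $j=1$ in case (b).
We apply Proposition~\ref{prop:sup} with $\theta=1/2$ and $F=\varepsilon nB/4-j\beta/2$.
Then $\EE\,W\le e^{Cd/\varepsilon^2}$, by Proposition~\ref{prop:integral}.
Since $Z$ and $-Z$ have the same law, Lemmas~\ref{lem:convex} and~\ref{lem:Killing} give
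\begin{equation}\label{eq:submean}
\EE_ZB(e^Zg)\ge B(g)\qquad\text{and}\qquad\EE_Z\beta(e^Zg)\le\beta(g)+2\tau\sigma^2d\le\beta(g)+d .
\end{equation}
By Markov's inequality for $W$, with probability at least $1-e^{-t}$ we have
\begin{equation}\label{eq:envelope}
\ell_Y(g)-j\beta(g)\le\frac{Cd}{\varepsilon^2}+2t-\frac{\varepsilon n}2B(g)\quad\text{for all }g\in G .
\end{equation}
As $t$ is arbitrary, the left side almost surely tends to $-\infty$ at infinity, and so it has a unique maximizer by Lemma~\ref{lem:convex}.
It vanishes at $g=I$, hence it is non-negative at the maximizer. This gives the error bound.
\end{proof}

We now show that existence of the MLE forces temperedness. This turns Theorem~\ref{thm:main} into a statement that does not mention $\tau$.

\begin{theorem}\label{thm:threshold}
For every group $G$, we have $\tau\le\mlt\le\lfloor2\tau\rfloor+1$.
Consequently, the MLE given $n\ge3\,\mlt$ samples from $\Psi\in\MG$ satisfies
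$B(\hat\Psi,\Psi)\le C(d+t)/n$ with probability at least $1-e^{-t}$.
\end{theorem}

\begin{proof}
The upper bound on $\mlt$ follows from Theorem~\ref{thm:main}(a).
For the lower bound we may assume $\tau>0$.
Let $n=\mlt$, and let $K\hat g$ be the MLE.
If $\Psi=I$, the random point $Ke^Z\hat g$ has some density $q$ on $K\backslash G$.
By equivariance, its density for $\Psi=h\T h$ is $q_h(x):=q(xh^{-1})$.
In particular, $q$ is $K$-invariant.
The Bhattacharyya affinity $\int\sqrt{ff'}$ cannot decrease when we pass from the data to a randomized statistic, so
\[
e^{-nB(h)}\le\int\sqrt{q\,q_h}\,d\vol .
\]
The right side is a matrix coefficient of the $K$-invariant unit vector $\sqrt q\in L^2(K\backslash G)\subseteq L^2(G)$.
On the connected subgroup with Lie algebra $\fs$, the representation $L^2(G)$ is a multiple of the regular representation.
Theorem~\ref{thm:tempered}(a) and Lemma~\ref{lem:Xi} thus give
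\[
e^{-nB(tX)}\le\varepsilon^{-2d}e^{-(1-\varepsilon)t\rho(X)}\quad\text{for }X\in\fa\cap\fs\text{ and }t>0 .
\]
Letting $t\to\infty$ and then $\varepsilon\to0$ shows that $2\rho(X)\le n\|X\|_1$.
Hence $\tau\le n$, by the last assertion of Proposition~\ref{prop:rho}.
The error bound is Theorem~\ref{thm:main}(a) with $\varepsilon=1/3$.
\end{proof}

\begin{example}
The factor two in Theorem~\ref{thm:threshold} cannot be improved.
We have $\mlt=\tau+1$ for $\GL_m$.
For the group of matrices $\diag(\lambda h,\pm\lambda h^{-\mathsf T})$ with $h\in\GL_q$ and $\lambda\ne0$, Example~\ref{ex:GL} gives $\tau=(q-1)/2$.
Here $n<q$ generic samples are fixed by a copy of $\GL_{q-n}$, so that $\mlt=q=2\tau+1$.

The James--Stein estimate can be accurate when there is no MLE.
The matrix normal model of format $5\times3$ has $\tau=4/3$, by Example~\ref{ex:matrix}, so Theorem~\ref{thm:main}(b) applies to two samples.
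The likelihood of two samples is always unbounded, see~\cite[Table~1]{AKRS}.
\hfill\exSymbol
\end{example}

\subsection{Lower bounds}
The \emph{minimax risk} $\mathcal R_n$ is the infimum, over all estimators $\tilde\Psi$ with values in $\MG$, of $\sup_{\Psi\in\MG}\EE_\Psi B(\tilde\Psi,\Psi)$.
It is finite for $n>\tau$, by Theorem~\ref{thm:main}(b).

\begin{theorem}\label{thm:lower}
The minimax risk of a Gaussian group model satisfies:
\begin{itemize}
\item[(a)] if $n\ge\tau$, then $\mathcal R_n\ge c\,d/n$;
\item[(b)] if $n<\tau$ and $G$ is quasi-split, then $\mathcal R_n=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), we draw $\Psi=e^{2Z}$ at random.
The mutual information between $\Psi$ and the data is at most the mean Kullback--Leibler divergence from the standard Gaussian, which is $\frac n2\tr(Q_2-I)\le d/50$.
Let $n'\ge3n$.
Proposition~\ref{prop:integral}, with $n'$, $j=0$ and $\varepsilon=1/3$, shows that every set $\{\Psi\mid B(\tilde\Psi,\Psi)\le d/n'\}$ has volume at most $(C/n')^{d/2}$.
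The prior density is at most $(16n)^{d/2}$.
Hence these sets have prior probability at most $e^{-2d}$, if $n'/n$ is a large enough absolute constant.
By Fano's inequality, see e.g.~\cite{DW}, any estimator has error at most $d/n'$ with probability at most $(d/50+\log2)/(2d)<1/2$. This proves (a).

For (b), we first show that every $Y\in\RR^{m\times n}$ is annihilated by a non-zero element of $\fn$.
Otherwise, $U\mapsto UY$ is injective on $\fn\otimes\CC$ for generic $Y\in\CC^{m\times n}$.
Let $L\subseteq\SL_m(\CC)$ be the connected group with Lie algebra $\fs\otimes\CC$.
The stabilizers $L_Y$ have finitely many components, so $L^2(L/L_Y)$ is tempered for generic $Y$, by Theorem~\ref{thm:tempered}(c).
Disintegrating Lebesgue measure along the orbits of this algebraic action, we find that $L^2(\CC^{m\times n})$ is tempered.
Complexification doubles both sides of the inequality in Theorem~\ref{thm:tempered}(b), so $\|\ad X\|_1\le2n\|X\|_1$ on $\fa\cap\fs$.
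By Proposition~\ref{prop:rho}, this contradicts $n<\tau$.

We finish with an averaging argument of Hunt--Stein type.
If $\mathcal R_n$ is finite, then by~\eqref{eq:B} there are an estimator $T$ and a radius $r$ such that $T$ is within distance $r$ of the truth with probability at least $1/2$, whatever the truth is.
For standard Gaussian $Y$, each $u\in N$ therefore lies in
\[
S_Y:=\{u\in N\mid\dist(T(u^{-1}Y),Ku)\le r\}
\]
with probability at least $1/2$.
If $h\in N$ fixes $Y$, then $u$ and $hu$ produce the same data, while $\dist(Khu,Ku)=\dist(Kh,K)$.
So $S_Y$ and $hS_Y$ are disjoint once $\dist(Kh,K)>2r$.
The stabilizer of $Y$ in $N$ is unbounded, hence $S_Y$ has infinitely many pairwise disjoint left translates.
The nilpotent group $N$ has a left F{\o}lner sequence $(N_i)$, and it follows that $|S_Y\cap N_i|/|N_i|\to0$ for every $Y$, in Haar measure.
These ratios have expectation at least $1/2$, which contradicts dominated convergence.
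\end{proof}

\section{One sample above the threshold}\label{sec:window}

For $\mlt<n\le2\tau$, the unweighted integral in Proposition~\ref{prop:integral} diverges.
In this section we use uniqueness of the MLE a second time, to rule out the directions that cause the divergence.
We write $n_0:=\mlt$.
Note that $n_0\le m$, since $\ell_Y$ tends to $-\infty$ at infinity if $Y$ has rank $m$.

\subsection{Nilpotent stabilizers}

\begin{lemma}\label{lem:hypersurface}
There is a non-zero homogeneous polynomial $P$ on $\RR^{m\times n_0}$, of degree between $2$ and $2m^2$, such that no $Y$ with $P(Y)\ne0$ is annihilated by a non-zero nilpotent matrix in $\fg$.
\end{lemma}

\begin{proof}
In an orthonormal basis of $\fg$, let $H_Y$ be the matrix of the form $\langle UY,VY\rangle$, and let $T$ be the matrix of the trace form $\tr(UV)$.
The kernel of $H_Y$ is the Lie algebra $\fg_Y$ of the stabilizer of $Y$.
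Let $p\ge1$ be the maximal rank of $H_Y$, and let $P(Y)$ be the coefficient of $z^{\dim\fg-p}$ in $\det(H_Y+zT)$.
Then $P$ is homogeneous of degree $2p$.
Diagonalizing $H_Y$, we see that $P(Y)\ne0$ if and only if $H_Y$ has rank $p$ and the trace form is non-degenerate on $\fg_Y$.

For almost every $Y$ there is a unique MLE $K\hat g$.
If $hY=Y$, then $\ell_Y(gh)=\ell_Y(g)+n_0\log|\det h|$ for all $g$.
This forces $|\det h|=1$ and $h\in\hat g^{-1}K\hat g$.
Hence the trace form is negative definite on $\fg_Y$ for almost every $Y$. In particular, $P$ is non-zero.
On the open set $\{P\ne0\}$, the subspace $\fg_Y$ varies continuously and the signature of the trace form on it is locally constant.
So the form is negative definite at every point of this set.
The claim follows, as a nilpotent matrix $U$ has $\tr(U^2)=0$.
\end{proof}

The next inequality should be compared with~\eqref{eq:tau}. It involves only the negative eigenvalues of $X$, and this makes up for the factor two.

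\begin{proposition}\label{prop:onesided}
Let $Y\in\RR^{m\times n_0}$ have distance $r>0$ from the zero set of $P$.
For all $g\in G$ and $s\ge0$, we have
\[
2\rho(X)\le n_0\sum_{i=1}^m(-x_i-s)_++d\,(s+\delta),\quad\text{where}\quad\delta:=\log\left(1+\frac{\|gY\|}r\right).
\]
\end{proposition}

\begin{proof}
Project the columns of $Y$ onto the sum of the eigenspaces of $X$ with eigenvalues at most $\delta$, and call the result $Y'$.
Then $\|Y-Y'\|\le e^{-\delta}\|gY\|<r$, so $P(Y')\ne0$.
For $a>0$, let $\fg_a$ be the sum of the eigenspaces of $\ad X$ with eigenvalues less than $-a$.
Its elements lower the eigenvalues of $X$ by more than $a$, and in particular they are nilpotent.
By Lemma~\ref{lem:hypersurface}, the map $U\mapsto UY'$ is injective on $\fg_a$. Therefore
\[
\dim\fg_a\le n_0\cdot\#\{i\mid x_i<\delta-a\}.
\]
We integrate over $a>s+\delta$. The right side gives $n_0\sum_i(-x_i-s)_+$.
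The operator $\ad X$ has at most $d$ negative eigenvalues, and their sum is $-2\rho(X)$.
So the left side gives at least $2\rho(X)-d(s+\delta)$.
\end{proof}

\subsection{Accuracy of the MLE}
The coefficients of $P$ are not under control, but its degree is.
This is enough for the tube estimate of B\"urgisser, Cucker and Lotz~\cite{BCL}: for a non-zero homogeneous polynomial $P$ on $\RR^M$, a standard Gaussian vector $Y$, and $u>0$,
\begin{equation}\label{eq:tube}
\mathbb P\big(\dist(Y,\{P=0\})\le u\|Y\|\big)\le C\,M\deg(P)\,u .
\end{equation}

\begin{theorem}\label{thm:window}
Let $n=\mlt+k$ with $k\ge1$, and let $t>0$.
If $Y\in\RR^{m\times n}$ is standard Gaussian then, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:envelope2}
\ell_Y(g)\le Cd\,(\log(2m)+t)-\frac k8B(g)\quad\text{for all }g\in G .
\end{equation}
Hence the MLE given $n$ samples from any $\Psi\in\MG$ almost surely exists uniquely and, with probability at least $1-e^{-t}$,
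\[
B(\hat\Psi,\Psi)\le\frac{Cd\,(\log(2m)+t)}{n-\mlt}.
\]
\end{theorem}

\begin{proof}
The second claim follows from~\eqref{eq:envelope2} as in the proof of Theorem~\ref{thm:main}.
We have $n_0\ge\tau$, by Theorem~\ref{thm:threshold}.
If $k>2n_0$, then~\eqref{eq:envelope2} follows from~\eqref{eq:envelope} with $\varepsilon=1/3$.
So we assume $k\le2n_0$, and then $n\le3m$.

We choose the exponent $\theta$ to match Proposition~\ref{prop:onesided}. Set
\[
n':=n_0+\frac k2,\qquad\theta':=\frac{n_0}{n'},\qquad\theta:=\frac{n_0+k/4}n\ge\frac12,\qquad s:=\log(2n).
\]
Dropping the term $\theta'e^{2x}$ in~\eqref{eq:psi} and using $n'\le2n_0$, we get
\[
n'\psi_{\theta'}(x)\ge-n_0x-\frac{n'}2\log\frac{2n'}k\ge n_0(-x-s).
\]
We also have $\psi_{\theta'}\ge0$. Since $n\theta=\frac k2\cdot\frac12+n'\theta'$, concavity in $\theta$ gives
\begin{equation}\label{eq:tilt}
n\sum_i\psi_\theta(x_i)\ge\frac k2B+n_0\sum_i(-x_i-s)_+ .
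\end{equation}

We apply Proposition~\ref{prop:sup} with this $\theta$ and with
\[
F:=\frac k4B-2\rho+n_0\sum_i(-x_i-s)_+ .
\]
By~\eqref{eq:J}, \eqref{eq:tilt} and Lemma~\ref{lem:flat},
\[
\EE\,W\le(Cn)^{d/2}\int_\fp e^{-kB/4}dX\le(Cn)^d .
\]
Let $r$ be the distance from the first $n_0$ columns of $Y$ to the zero set of $P$.
Proposition~\ref{prop:onesided} shows that $F(g)\ge kB(g)/4-ds-d\log(1+\|gY\|/r)$ for all $g$.
We substitute $e^Zg$ and average, using~\eqref{eq:submean}, concavity of the logarithm, and the bound $\EE_Z\|e^ZgY\|\le2\|gY\|$ from Lemma~\ref{lem:Q}. The result is
\begin{equation}\label{eq:almost}
\theta\ell_Y(g)+\frac k4B(g)\le\log W+ds+d\log\left(1+\frac{2\|gY\|}r\right)\quad\text{for all }g\in G .
\end{equation}

Each of the three bounds
\[
W\le3e^t(Cn)^d,\qquad\|Y\|^2\le3e^tmn,\qquad1/r\le(2m)^Ce^{2t}
\]
fails with probability at most $e^{-t}/3$.
The first two are Markov's inequality.
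The third follows from~\eqref{eq:tube}, since a standard Gaussian vector has norm at most $u$ with probability at most $u$.
Assume that all three hold.

If $\ell_Y(g)\le-kB(g)/8$, there is nothing to prove. Otherwise, \eqref{eq:B} gives
\[
\|gY\|^2=2n\tr X+\|Y\|^2-2\ell_Y(g)\le5nB+2mn+\|Y\|^2 .
\]
The right side of~\eqref{eq:almost} is then at most $Cd(\log(2m)+t)+\frac d2\log(1+B)$.
Since $\frac d2\log(1+B)\le B/8+d\log(4d)$ and $d\le m^2$, we arrive at
\[
\theta\ell_Y(g)+\frac k8B(g)\le Cd\,(\log(2m)+t).
\]
This implies~\eqref{eq:envelope2}, because $1/2\le\theta\le1$.
\end{proof}

\subsection{Sharpness}
The following example shows that the extra sample is needed.

\begin{example}\label{ex:atthreshold}
Fix $q\ge1$ and let $m=6q$.
For $t_1,\dots,t_q>0$ and $h_1,\dots,h_q\in\SL_2$, set $t_0:=1$ and $s_i:=t_i/t_{i-1}^2$.
Consider the block-diagonal matrices with blocks
\[
t_ih_i,\qquad t_i^{-1}h_i,\qquad s_i,\qquad s_i^{-1}\qquad\qquad(i=1,\dots,q).
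\]
Let $G$ be the Zariski closure of their non-zero scalar multiples. Then $d=3q+1$.
A single sample has components $u_i,v_i\in\RR^2$ and $a_i,b_i\in\RR$.
By~\cite[Proposition~3.4]{AKRS}, the MLE is found, up to a scalar, by minimizing
\[
\sum_{i=1}^q\left(\|t_ih_iu_i\|^2+\|t_i^{-1}h_iv_i\|^2+s_i^2a_i^2+s_i^{-2}b_i^2\right).
\]
For generic data, the minimum of the first two terms over $h_i$ is $2|\det(u_i,v_i)|$, whatever the value of $t_i$, and it determines $h_i\T h_i$.
The other two terms give $s_i^2=|b_i/a_i|$.
Hence $\mlt=1$, and the MLE has
\[
\log t_q=2^{q}\sum_{i=1}^q2^{-i-1}\log|b_i/a_i| .
\]
For $\Psi=I$ the summands are independent, so the density of the sum is bounded independently of $q$.
Thus $|\log t_q|\ge c\,2^q$ with probability at least $0.99$.
Since $\|X\|_1\ge4|\log t_q|$, the error of the MLE is then at least $c\,2^q-m$, and its condition number is doubly exponential in $q$.

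On the other hand, each factor $\SL_2$ acts on two copies of $\RR^2$, which gives $\tau=1/2$.
By Theorem~\ref{thm:main}, the MLE given two samples has error $O(q)$, and so does the James--Stein estimate given one sample.
\hfill\exSymbol
\end{example}

For groups that are not self-adjoint, existence of the MLE says nothing about its accuracy.

\begin{example}\label{ex:nonreductive}
Fix $q$ and $\eta>0$.
For $x\in\RR^q$, let $A_x$ be the $(q+1)\times q$ matrix obtained by stacking $x\T$ on top of $\eta\diag(x)$.
The non-zero scalar multiples of the maps $(y,z)\mapsto(y,z+A_xy)$ form a Zariski closed subgroup of $\GL_{2q+1}$.
The MLE is found by minimizing $\sum_i\|z_i+A_xy_i\|^2$ over $x$.
It is unique for one generic sample, so $\mlt=1$.

Let $\Psi=I$ and $S=\sum_iy_iy_i\T$.
Given the $y_i$, the minimizer is a centered Gaussian with concentration matrix $S+\eta^2\diag(S)$.
If $n<q$, then $S$ is singular, and the error of the MLE tends to infinity in probability as $\eta\to0$.
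The numbers $m$, $n$, $d$ and $\mlt$ stay fixed, so neither bound in~\eqref{eq:intro} can hold for these groups.
\hfill\exSymbol
\end{example}

\section{Scaling algorithms for the MLE}\label{sec:algorithm}

The bounds~\eqref{eq:envelope} and~\eqref{eq:envelope2} confine the superlevel sets of the likelihood to a ball of polynomial radius.
This is what the geodesic trust-region methods of~\cite{AGLOW,BFGOWW} require.
We adapt their analysis to our setting, so as to cover real groups.

The algorithm takes as input $Y$ and a basis of $\fp$.
It starts at $g=I$ and repeats the update
\begin{equation}\label{eq:update}
g:=e^Ug,\quad\text{where $U$ minimizes}\quad L_g(U)+2\|UgY\|^2\quad\text{over }U\in\fp,\ \|U\|\le\tfrac12 .
\end{equation}
Here $L_g(U):=\tr\big(U(gYY\T g\T-nI)\big)$.
One step consists of a convex quadratic minimization over a ball and a matrix exponential.
We count steps, and assume that they are carried out exactly.

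\begin{theorem}\label{thm:algorithm}
Suppose that $n>\mlt$ or $n\ge3\tau$.
Let $Y\in\RR^{m\times n}$ be a random matrix whose density is at most $e^b$ times the standard Gaussian density.
For $t>0$, set
\[
D:=C\big(m+d\,(\log(2m)+b+t)\big).
\]
With probability at least $1-e^{-t}$, the following holds.
The MLE exists uniquely, and all iterates of~\eqref{eq:update} have their singular values in $[e^{-D},e^D]$.
For every $0<\delta\le1$, the iterates are within Riemannian distance $\delta$ of the MLE after $CD(D+\log(1/\delta))$ steps.
\end{theorem}

\begin{proof}
We use~\eqref{eq:envelope} or~\eqref{eq:envelope2}, with $t+b$ in place of $t$.
With probability at least $1-e^{-t}$, we have $\ell_Y\le Cd(\log(2m)+b+t)-B/8$ on $G$.
By~\eqref{eq:B}, a suitable constant in $D$ ensures that $\ell_Y\le D$ everywhere, and that $\ell_Y\le-1$ when $\|X\|\ge D/2$.
So there is a unique MLE $K\hat g$. We set $\Delta(g):=\ell_Y(\hat g)-\ell_Y(g)$.

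We have $y+y^2/e\le e^y-1\le y+y^2$ for $|y|\le1$. Hence, for $\|U\|\le1/2$,
\begin{equation}\label{eq:sandwich}
L_g(U)+\frac2e\|UgY\|^2\le\Delta(e^Ug)-\Delta(g)\le L_g(U)+2\|UgY\|^2 .
\end{equation}
In particular, $\Delta$ never increases along the iteration.
So all iterates have $\ell_Y\ge0$ and, like the MLE, lie within distance $D/2$ of the identity.

Given an iterate $g$, choose $V\in\fp$ with $Ke^{2DV}g=K\hat g$. Then $\|V\|\le1/2$.
Convexity and the left side of~\eqref{eq:sandwich} give $L_g(V)+\frac2e\|VgY\|^2\le-\Delta(g)/(2D)$.
The objective in~\eqref{eq:update} is therefore at most $-\Delta(g)/(2eD)$ at $U=V/e$.
By the right side of~\eqref{eq:sandwich}, each step multiplies $\Delta$ by at most $1-1/(2eD)$. Initially, $\Delta\le D$.

It remains to pass from values to distances.
Let $f(z)$ be the value of $\Delta$ at time $z\ge0$ on a unit speed geodesic from $K\hat g$.
Then $f(0)=f'(0)=0$, $f(D)\ge1$ and $|f'''|\le2f''$.
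The last inequality gives $e^{-2z}f''(0)\le f''(z)\le e^{2z}f''(0)$.
It follows that $f''(0)\ge4e^{-2D}$, and so $f(z)\ge e^{-2D}\delta^2/4$ for $z\ge\delta$.
The value of $\Delta$ falls below this level after $CD(D+\log(1/\delta))$ steps.
\end{proof}

\begin{example}
If the samples come from a Gaussian with concentration matrix $I\preceq\Psi\preceq\lambda I$, then Theorem~\ref{thm:algorithm} applies with $b=\frac12mn\log\lambda$.
The matrix $\Psi$ need not lie in the model.

Next, let $Y_0$ be arbitrary with $\|Y_0\|\le1$, and add independent Gaussian noise with standard deviation $\eta\le1/2$ to its entries.
The ratio of densities is at most $\eta^{-mn}\exp(\|Y_0\|^2/(2-2\eta^2))$, so we may take $b=mn\log(1/\eta)+1$.
The number of steps is polynomial in $m$, $n$, $t$, $\log(1/\eta)$ and $\log(1/\delta)$.
For instance, a single real or complex $q\times q\times q$ tensor has $3\tau\le1$ when $q\ge8$, by Example~\ref{ex:tensor}.
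Thus the exponential diameter found in~\cite{FR} disappears under an exponentially small random perturbation, except with exponentially small probability.
\hfill\exSymbol
\end{example}

\end{document}
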